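\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\tC}{\widetilde{\mathfrak{C}}_{G^\vee}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ev}{\mathrm{ev}}
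\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{A short proof of the affine Springer fiber -- sheaf correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gorsky, Kivinen and Oblomkov realize the homology of the affine Springer fibers of $t^m\gamma$, $m\gg0$, as the twisted global sections of a single sheaf. We give a direct proof of their theorem. One formula defines both the graded algebra and its module, and the comparison with global sections comes from Hensel's lemma and the proof of Hilbert's basis theorem. The same argument proves their coherence conjecture.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Throughout, $G$ is a connected reductive group over an algebraically closed field $\kk$ whose characteristic is zero or large. We write $\fg$ for its Lie algebra, $T$ for a maximal torus and $\Phi^+$ for a set of positive roots. Put $\cO=\kk[[t]]$, $\cK=\kk(\!(t)\!)$ and $\Gr=G(\cK)/G(\cO)$, and abbreviate $\Ad(g)v$ to $gv$. The affine Springer fiber of $\gamma\in\fg(\cK)$ is
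\[
\Sp_\gamma=\{g\in\Gr \mid g^{-1}\gamma\in\fg(\cO)\}.
\]
Gorsky, Kivinen and Oblomkov \cite{GKO} discovered that the Borel--Moore homology of the sequence $\Sp_\gamma\subset\Sp_{t\gamma}\subset\Sp_{t^2\gamma}\subset\cdots$ is governed by one sheaf on a variety attached to the dual group. The purpose of this paper is to prove this with few tools.

\subsection{Main results}

For $d\ge0$ put
\[
\cR_d=\{(v,g)\in\fg(\cO)\times\Gr\mid t^dg^{-1}v\in\fg(\cO)\},\qquad \cA_d=H_*^{G(\cO)}(\cR_d).
\]
The space $\cA_d$ is called ${}_0\cA_d^{\hbar=0}$ in \cite{GKO}. Convolution makes $\cA=\bigoplus_{d\ge0}\cA_d$ a commutative algebra, as we reprove below. The partial resolution of the trigonometric commuting variety is defined in \cite{GKO} as
\[
\tC=\Proj\cA .
\]
The homological grading gives it an action of $\C^\times$. For $G=\mathrm{GL}_n$ it is the Hilbert scheme of $n$ points on $\C^\times\times\C$.

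\begin{theorem}[{\cite[Theorem 1.1]{GKO}}]\label{thm:main}
Let $\gamma\in\fg(\cK)$ be semisimple, let $J_\gamma$ be the N\'eron model of its centralizer $G_\gamma$, and let $K\subseteq J_\gamma(\cO)$ be any subgroup. These data determine a $\C^\times$-equivariant quasi-coherent sheaf $\cF^K_\gamma$ on $\tC$ with the following properties.
\begin{itemize}
\item[(1)] $\cF^K_{t\gamma}$ is the Serre twist $\cL\otimes\cF^K_\gamma$, where $\cL=\cO(1)$.
\item[(2)] For all sufficiently large $m$ there is a natural isomorphism of $\cA_0$-modules
\[
H_*^K(\Sp_{t^m\gamma})\cong H^0\big(\tC,\cF^K_{t^m\gamma}\big).
\]
It matches the homological degrees with the weights of $\C^\times$.
\end{itemize}
\end{theorem}

We deduce (2) from a finiteness statement. Write $H_K=H^*_K(\pt)$.

\begin{theorem}\label{thm:fg}
The ring $\cA$ is Noetherian. If $\gamma$ is regular semisimple and $K\subset G_\gamma(\cK)$ is bounded, then $\bigoplus_{m\ge0}H_*^K(\Sp_{t^m\gamma})$ is finitely generated over $\cA\otimes H_K$. In particular, $\cF^K_\gamma$ is coherent when $K$ is trivial.
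\end{theorem}

For trivial $K$ this is Conjectures 1.7 and 8.1 of \cite{GKO}. Two points in the statement of Theorem \ref{thm:main} need comment.

\begin{remark}\label{rem:neron}
The N\'eron model exists exactly when $\gamma$ is regular. In that case $G_\gamma$ is a torus, $J_\gamma$ denotes its N\'eron model of finite type, and $J_\gamma(\cO)$ is the maximal bounded subgroup of $G_\gamma(\cK)$. Otherwise $G_\gamma$ is a reductive group which is not a torus. It is quasi-split by Steinberg's theorem, so it contains $\mathbb{G}_a$. The N\'eron mapping property, applied to the maps $a\mapsto t^{-n}a$, would put all of $\mathbb{G}_a(\cK)$ in the bounded group $J_\gamma^\circ(\cO)$, which is impossible.

So Theorem \ref{thm:main} is a statement about regular elements. Accordingly, the action in \cite{GKO} is set up for finite-dimensional fibers \cite[Lemma 7.6]{GKO}. We construct the equivariant sheaf and prove (1) for every $\gamma\in\fg(\cK)$ and every bounded $K\subset G_\gamma(\cK)$. We do not prove (2) for elements whose centralizer has no N\'eron model.
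\end{remark}

\begin{remark}\label{rem:twist}
As in the construction of \cite{GKO}, the twist in (1) is formed on graded modules: $\cL\otimes\widetilde M$ is the sheaf attached to $\cA(1)\otimes_\cA M$. Equivalently, it is the tensor product on the stack version of $\Proj\cA$. It agrees with the tensor product on the scheme wherever some element of $\cA_1$ is nonvanishing, hence everywhere for $\mathrm{GL}_n$. In general $\cL$ is not invertible on the scheme, and Example \ref{ex:sl2} shows that the reading given here is forced.
\end{remark}

\subsection{Relation to earlier work}

The proof in \cite{GKO} builds a $\Z$-algebra of line operators and makes it act through a convolution diagram of infinite-dimensional orbital varieties. Associativity is obtained by adapting the work of Braverman, Finkelberg and Nakajima \cite{BFN}, of Hilburn, Kamnitzer and Weekes \cite{HKW}, and of Garner and Kivinen \cite{GK}. The algebra and the action used here are due to these authors. We write them in the bivariant language of Fulton and MacPherson \cite{FM}, in which both are given by one formula and associativity takes a few lines.

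No separate argument for (2) is given in \cite{GKO}. One is needed, because (2) fails for general graded modules, such as $\bigoplus_{m\ge0}(\cA/\cA_{>0})(-m)$. Finite generation, which implies it, is proved there for certain equivalued elements of $\mathfrak{gl}_n(\cK)$. Those proofs rest on explicit descriptions of the homology such as \cite{Kiv}. Turner \cite{Tur} proved coherence for unramified elements of $\mathfrak{gl}_3(\cK)$, and the general case is still recorded as a conjecture in \cite{BHM}. For finiteness results about a single fiber, see \cite{Yun,BV}.

Our argument borrows several other ideas. Leading terms for the Schubert filtration are used in \cite[Section 6]{BFN} to show that Coulomb branch algebras are finitely generated. Goresky, Kottwitz and MacPherson \cite{GKM} describe the intersections of equivalued fibers with Schubert cells as iterated affine bundles. Our substitute for general $\gamma$ is Lemma \ref{lem:linear}. It combines the Lie algebra form of Harish-Chandra's submersion principle \cite{HC} with a use of Hensel's lemma familiar from motivic integration \cite{DL}.

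\subsection{Outline}
\subsubsection{Outline of the argument}

The space $\cR_d$ is the family of the fibers $\Sp_{t^dv}$ over all $v\in\fg(\cO)$. A class on it can be pulled back to any other family, and this defines the action.

Inside the Schubert cell $\Gr^\lambda$, the fiber $\Sp_{t^m\gamma}$ is cut out by congruences $\varphi_\alpha\equiv0 \bmod t^{\alpha(\lambda)-m}$, one for each positive root. The functions $\varphi_\alpha$ on $G(\cO)$ do not depend on $\lambda$ or $m$. On the cosets of one fixed congruence subgroup they become affine in suitable coordinates. So strengthening a congruence which is already strong only shifts the homology, by a Thom isomorphism. These isomorphisms are the leading terms of elements of $\cA$. They play the part of monomials in the proof of Hilbert's basis theorem.

No Cherednik algebras, Springer representations, Hilbert schemes or purity statements are used, and no result of \cite{GKO} enters the proofs.

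\subsubsection{Outline of the paper}
Section \ref{sec:asf} fixes notation and Section \ref{sec:action} constructs the action. Theorem \ref{thm:fg} is proved in Section \ref{sec:fg} and Theorem \ref{thm:main} in Section \ref{sec:sheaf}.

\section{Affine Springer fibers}\label{sec:asf}

\subsection{Relative homology}

The coefficient field is written $\C$. If $\kk\ne\C$, it stands for $\overline{\mathbb{Q}}_\ell$, we use the \'etale topology, and we ignore Tate twists. For a representable map $f:X\to B$ of quotient stacks of finite type, put
\[
H_j(X/B)=H^{-j}(X,f^!\C).
\]
The six operations make these groups a bivariant theory in the sense of \cite{FM}. That is, we have
\begin{itemize}
\item an associative product $H_i(X'/X)\otimes H_j(X/B)\to H_{i+j}(X'/B)$,
\item a pushforward $p_*$ along proper maps $p$ over $B$,
\item a pullback $u^*:H_*(X/B)\to H_*(X\times_BB'/B')$ along every map $u:B'\to B$.
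\end{itemize}
These operations are functorial and commute with one another. They satisfy the projection formula $a\cdot p_*\sigma=p'_*(p^*a\cdot\sigma)$, where $p'$ is the base change of $p$. For a map $Y\to V$ of $K$-varieties we write $H_*^K(Y/V)$ for the group attached to the quotient stacks. If $V$ is smooth, this is the equivariant Borel--Moore homology of $Y$, shifted by $2\dim V$.

We use two kinds of classes, both stable under pullback. A smooth map $\pi$ has an orientation class, and multiplication by it is the smooth pullback $\pi^*$. A section $s$ of a rank $q$ vector bundle on $X$ has a Thom class in $H_{-2q}(s^{-1}(0)/X)$, and multiplication by it is the Gysin map $s^!$.

\begin{lemma}\label{lem:thom}
Let $\Gamma$ be a linear algebraic group, $p:X\to B$ a map of $\Gamma$-varieties, and $s:X\to Q$ an equivariant map to a representation. Suppose that every nonempty fiber $X_b$, $b\in B(\kk)$, is an affine space on which $s$ is a surjective affine map. Then $s^!:H_*^\Gamma(X)\to H^\Gamma_{*-2\dim Q}(s^{-1}(0))$ is an isomorphism.
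\end{lemma}

\begin{proof}
Let $i$ be the inclusion of $s^{-1}(0)$ and $q=\dim Q$. The Thom class is a morphism $i_!\C\to\C_X[2q]$. Apply $p_!$. By base change, the stalk of the result at $b$ is the Gysin map $H_c^*(X_b\cap s^{-1}(0))\to H_c^{*+2q}(X_b)$ of an affine subspace of codimension $q$, which is bijective. Hence $p_!i_!\C\to p_!\C_X[2q]$ is an isomorphism in the equivariant derived category of $B$. Now take morphisms into the dualizing complex of $B$.
\end{proof}

\subsection{Families}

We treat the algebra and its modules together.

\begin{definition}
A \emph{family} is a pair $(K,V)$ of one of two kinds:
\begin{itemize}
\item $V=\{\gamma\}$ for some $\gamma\in\fg(\cK)$, and $K\subset G_\gamma(\cK)$ is a bounded subgroup;
\item $V=\fg(\cO)$ and $K=G(\cO)$. This is the \emph{universal family}.
\end{itemize}
For $m\in\Z$ we put
\[
Y_m=\{(v,g)\in V\times\Gr\mid t^mg^{-1}v\in\fg(\cO)\},\qquad M_m=H_*^K(Y_m/V).
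\]
\end{definition}

In the first case $M_m=H_*^K(\Sp_{t^m\gamma})$. In the second, $Y_d=\cR_d$ and $M_d=\cA_d$ for $d\ge0$.

These groups are defined by the usual approximations, as in \cite[Section 2]{BFN}. The group $K$ is replaced by its closure, which is pro-algebraic. Homology is the direct limit over $K$-stable projective subvarieties $Z\subset\Gr$, so every class has bounded support. Over a given $Z$ we replace $K$ by a large algebraic quotient, $G(\cO)$ by $G_R=G(\cO/t^R)$, and $\fg(\cO)$ by $\fg_R=\fg(\cO/t^R)$, for $R\gg0$. Raising the level only adds affine spaces and unipotent groups, so pullback identifies the resulting groups. Each computation below involves finitely many classes, and takes place at finite levels chosen successively large enough.

\subsection{The Schubert filtration}

For a dominant coweight $\lambda$, let $\Gr^\lambda=G(\cO)t^\lambda$. It has dimension $\langle2\rho,\lambda\rangle$. The stabilizer of $t^\lambda$ in $G(\cO)$ is the semidirect product of the centralizer $L_\lambda\subset G$ of $\lambda$ with a connected pro-unipotent group.

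Order the coweights by $\langle 2\rho,\lambda\rangle$, breaking ties lexicographically. This gives a total order $\preceq$ compatible with addition. Let $\Gr^{\preceq\lambda}$ be the union of the orbits $\Gr^\nu$, $\nu\preceq\lambda$, which lie in the same connected component of $\Gr$ as $\Gr^\lambda$. This union is finite and closed, and so is $\Gr^{\prec\lambda}=\Gr^{\preceq\lambda}\setminus\Gr^\lambda$.

We recall a standard fact about convolution (see \cite[Section 6(i)]{BFN}). If $g\in\Gr^\lambda$ and $g^{-1}g'\in\Gr^\mu$, then $g'$ lies in the closure of $\Gr^{\lambda+\mu}$. Over $\Gr^{\lambda+\mu}$ the projection $(g,g')\mapsto g'$ is an isomorphism, and $g=\pi(g')$ for the smooth map
\[
\pi:\Gr^{\lambda+\mu}\to\Gr^\lambda,\qquad ht^{\lambda+\mu}\mapsto ht^\lambda\quad(h\in G(\cO)).
\]
Since $\preceq$ is compatible with addition, the projection
\begin{equation}\label{eq:conv}
\{(g,g')\mid g\in\Gr^{\preceq\lambda},\ g^{-1}g'\in\Gr^{\preceq\mu}\}\longrightarrow\Gr^{\preceq\lambda+\mu}
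\end{equation}
is well defined, and the preimage of the open orbit $\Gr^{\lambda+\mu}$ is the graph of $\pi$.

\section{The Coulomb branch algebra and its action}\label{sec:action}

Fix a family. There is an evaluation map
\[
\ev_m:[K\backslash Y_m]\to[G(\cO)\backslash\fg(\cO)],\qquad(v,g)\mapsto t^mg^{-1}v .
\]
The pullback of $\cR_d\to\fg(\cO)$ along $\ev_m$ is the projection $Y_m\times_VY_{m+d}\to Y_m$. The map to $[G(\cO)\backslash\cR_d]$ is
\[
e:(v,g,g')\mapsto(t^mg^{-1}v,\ g^{-1}g').
\]
For $\sigma\in M_m$ and $a\in\cA_d$ we define
\begin{equation}\label{eq:action}
\sigma*a=\pr_{2*}\big(\ev_m^*a\cdot\sigma\big)\in M_{m+d}.
\end{equation}
Here $\pr_2:Y_m\times_VY_{m+d}\to Y_{m+d}$ is proper on the support of the product, because $\sigma$ and $a$ have bounded support. The operation is $H_K$-linear in $\sigma$. It adds homological degrees, and it adds the gradings by the group $\pi_0(\Gr)$.

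For the universal family, \eqref{eq:action} is a product on $\cA$. Since $\fg(\cO)$ is smooth, $\ev_m^*a\cdot\sigma$ is the pullback with supports of $\sigma\times a$ along the diagonal of $[G(\cO)\backslash\fg(\cO)]$. So \eqref{eq:action} is the convolution of \cite{BFN,HKW,GK,GKO}.

\begin{proposition}\label{prop:action}
Formula \eqref{eq:action} makes $\cA$ an associative algebra with unit, and makes $\bigoplus_{m\in\Z}M_m$ a graded $\cA$-module for every family.
\end{proposition}

\begin{proof}
Let $b\in\cA_{d'}$, and let $\pr_3$ be the last projection of $Y_m\times_VY_{m+d}\times_VY_{m+d+d'}$. The projection formula gives
\[
(\sigma*a)*b=\pr_{3*}\big((\ev_{m+d}\circ\pr_2)^*b\cdot\ev_m^*a\cdot\sigma\big).
\]
Since $\ev_m^*$ commutes with products and pushforwards,
\[
\sigma*(a*b)=\pr_{3*}\big((\ev_d\circ e)^*b\cdot\ev_m^*a\cdot\sigma\big).
\]
Both $\ev_{m+d}\circ\pr_2$ and $\ev_d\circ e$ send $(v,g,g')$ to $t^{m+d}g'^{-1}v$, so the two classes agree. The unit is the fundamental class of $\fg(\cO)\times\{1\}\subset\cR_0$, whose pullback is the class of the diagonal.
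\end{proof}

\begin{lemma}\label{lem:comm}
The algebra $\cA$ is commutative and is concentrated in even homological degrees.
\end{lemma}

\begin{proof}
Pullback to $0\in\fg(\cO)$ is a map $\cA_d\to H_*^{G(\cO)}(\Gr)$. It takes \eqref{eq:action} to the usual convolution product on $H_*^{G(\cO)}(\Gr)$, which is commutative \cite{BFM}, \cite[Proposition 5.15]{BFN}. We check that this map is injective.

The part $\cR_d^\lambda$ of $\cR_d$ over $\Gr^\lambda$ is a vector subbundle of $\fg(\cO)\times\Gr^\lambda$. The equivariant homology groups of $\cR_d^\lambda$ and of $\Gr^\lambda$ are therefore even and free of rank one over $H^*_{L_\lambda}(\pt)$. The map between them is multiplication by the Euler class of the quotient bundle. This class is $\prod_{\alpha\in\Phi^+}\alpha^{\max(\alpha(\lambda)-d,0)}$, which is nonzero. By parity, the long exact sequences of the Schubert filtration split into short ones. Evenness and injectivity follow by induction on $\lambda$.
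\end{proof}

\section{Finite generation}\label{sec:fg}

Until the end of Proposition \ref{prop:basis}, $(K,V)$ is either the universal family, or $V=\{\gamma\}$ with $\gamma\in\fg(\cO)$ regular semisimple and $K\subset G(\cO)$. We only consider $m\ge0$.

Let $Y_m^\lambda$, $Y_m^{\preceq\lambda}$ and $Y_m^{\prec\lambda}$ be the parts of $Y_m$ over the corresponding subsets of $\Gr$. Put $E_{\lambda,m}=H_*^K(Y_m^\lambda/V)$. This is the equivariant homology of a variety of finite type, so it is finitely generated over the Noetherian ring $H_K$. Restriction to the open part defines the \emph{leading term} map, which fits in an exact sequence
\begin{equation}\label{eq:lt}
H_*^K(Y_m^{\prec\lambda}/V)\longrightarrow H_*^K(Y_m^{\preceq\lambda}/V)\xrightarrow{\ \lt\ }E_{\lambda,m}.
\end{equation}
We do not need $\lt$ to be surjective, or the middle group to embed in $M_m$.

\subsection{Equations in a Schubert cell}

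For $v\in V$, $h\in G(\cO)$ and $\alpha\in\Phi^+$, let $\varphi_\alpha(v,h)\in\cO$ be the coordinate of $h^{-1}v$ in the root space $\fg_\alpha$. Put $\varphi=(\varphi_\alpha)_{\alpha\in\Phi^+}$. The point $(v,ht^\lambda)$ lies in $Y_m$ if and only if $h^{-1}v$ lies in the lattice $U_{\lambda,m}=t^{-m}\Ad(t^\lambda)\fg(\cO)$. The conditions on the Cartan and negative root coordinates hold automatically. Therefore
\begin{equation}\label{eq:equations}
(v,ht^\lambda)\in Y_m\iff\varphi_\alpha(v,h)\in t^{\alpha(\lambda)-m}\cO\quad\text{for all }\alpha\in\Phi^+ .
\end{equation}
The group $K$ acts diagonally on $V\times G_R$ from the left, and $G$ acts on $G_R$ from the right.

\begin{lemma}\label{lem:linear}
There is an integer $C\ge0$ with the following property. For all large $R$ there is a $K\times G$-equivariant map $p:V\times G_R\to B$ whose fibers are affine spaces, such that on each fiber $\varphi\bmod t^R$ is an affine map whose linear part has image containing $t^C(\cO/t^R)^{\Phi^+}$.
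\end{lemma}

\begin{proof}
For the universal family, $\varphi$ is linear and surjective as a function of $v$. Take $C=0$ and let $p$ be the projection $\fg_R\times G_R\to G_R$.

Now let $V=\{\gamma\}$. View $\varphi$ as the morphism $G\to\fg/\mathfrak{b}^-$, $h\mapsto h^{-1}\gamma$, defined over $\cO$, where $\mathfrak b^-$ is the negative Borel subalgebra. Its differential at $h$ is
\[
D_h:\fg\to\fg/\mathfrak{b}^-,\qquad x\mapsto[h^{-1}\gamma,x].
\]
This is surjective for every $h\in G(\overline{\cK})$. Indeed, a nondegenerate invariant form identifies the dual of $\fg/\mathfrak b^-$ with the nilradical $\mathfrak n^-$. It identifies the annihilator of the image with the centralizer of $h^{-1}\gamma$ in $\mathfrak n^-$. This is zero, because the centralizer of a regular semisimple element contains no nonzero nilpotents.

By the Nullstellensatz, the maximal minors of $D$ generate the unit ideal of $\cK[G]$. So the ideal they generate in $\cO[G]$ contains some $t^c$. For each $h\in G(\cO)$, one of the minors of $D_h$ therefore divides $t^c$. Cramer's rule gives an $\cO$-linear map $P_h:\cO^{\Phi^+}\to\fg(\cO)$ with $D_hP_h=t^c$.

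Put $N=c+1$ and let $p:G_R\to G_N$ be reduction. Local coordinates on $G$ at the identity identify the kernel of $p$ with $\{t^Nx\mid x\in\fg_{R-N}\}$. On the fiber through $h$, the Taylor expansion of $\varphi$ is
\[
\varphi(h)+t^ND_hx+t^{2N}F(x)=\varphi(h)+t^ND_h\big(x+tP_hF(x)\big),
\]
where $F$ is a power series over $\cO$ which is polynomial modulo each power of $t$. The substitution $x'=x+tP_hF(x)$ changes the coefficient of $t^j$ in $x$ by a polynomial in the lower coefficients. So it is an automorphism of the $\kk$-variety $\fg_{R-N}$. In the coordinate $x'$ the map $\varphi$ is affine, with linear part $t^ND_h$. Thus $C=2c+1$ works.
\end{proof}

\subsection{Leading terms}

For $\mu$ dominant and $d\ge0$, let $r_{\mu,d}\in\cA_d$ be the fundamental class of the closure of $\cR_d^\mu$. By \eqref{eq:conv}, formula \eqref{eq:action} takes a class $\sigma$ on $Y_m^{\preceq\lambda}$ to a class $\sigma*r_{\mu,d}$ on $Y_{m+d}^{\preceq\lambda+\mu}$.

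\begin{proposition}\label{prop:lt}
Let $\lambda,\mu$ be dominant and $m,d\ge0$. Suppose that for each $\alpha\in\Phi^+$:
\begin{itemize}
\item[(a)] if $\alpha(\lambda)=0$, then $\alpha(\mu)=0$;
\item[(b)] if $\alpha(\mu)>d$, then $\alpha(\lambda)-m\ge C$;
\item[(c)] if $\alpha(\mu)<d$, then $\alpha(\lambda)-m\le0$.
\end{itemize}
Then there is an $H_K$-linear isomorphism $\theta:E_{\lambda,m}\to E_{\lambda+\mu,m+d}$ such that $\lt(\sigma*r_{\mu,d})=\theta(\lt\sigma)$ for every class $\sigma$ on $Y_m^{\preceq\lambda}$.
\end{proposition}

\begin{proof}
Put $n_\alpha=\alpha(\lambda)-m$ and $n'_\alpha=n_\alpha+\alpha(\mu)-d$, and let $\Psi=\{\alpha\in\Phi^+\mid\alpha(\mu)>d\}$. Let $Y'\subset V\times\Gr^{\lambda+\mu}$ be the preimage of $Y_m^\lambda$ under $\pi$.

We first compute the leading term. Consider the vector bundle on $\fg(\cO)\times\Gr^\mu$ whose fiber at $(v,z)$ is $\fg(\cO)/(\fg(\cO)\cap t^{-d}z\fg(\cO))$. The section $(v,z)\mapsto v$ is transverse to zero, and its zero locus is $\cR_d^\mu$. So over $\Gr^\mu$ the class $r_{\mu,d}$ is the product of the Thom class of this section with the orientation class of $\fg(\cO)\times\Gr^\mu\to\fg(\cO)$.

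Proper pushforward commutes with restriction to open subsets. By \eqref{eq:conv}, we may therefore compute $\lt(\sigma*r_{\mu,d})$ on the open set of triples $(v,\pi(g'),g')$ with $(v,g')\in Y'$. There the orientation class pulls back to that of $\pi:Y'\to Y_m^\lambda$. The vector bundle pulls back to the homogeneous bundle with fiber
\[
Q=U_{\lambda,m}/(U_{\lambda,m}\cap U_{\lambda+\mu,m+d})=\bigoplus_{\alpha\in\Psi}t^{n_\alpha}\cO/t^{n'_\alpha}\cO ,
\]
and the section pulls back to
\[
s(v,ht^{\lambda+\mu})=\big(\varphi_\alpha(v,h)\bmod t^{n'_\alpha}\big)_{\alpha\in\Psi}.
\]
The zero locus of $s$ is $Y'\cap Y_{m+d}^{\lambda+\mu}$. This is all of $Y_{m+d}^{\lambda+\mu}$ by \eqref{eq:equations}, because (c) says that the condition $\varphi_\alpha\in t^{n_\alpha}\cO$ is vacuous whenever $n'_\alpha<n_\alpha$. So the required formula holds with $\theta=s^!\circ\pi^*$.

It remains to show that $\theta$ is bijective. By (a), $\lambda$ and $\lambda+\mu$ have the same centralizer $L$. For large $R$, both maps in
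\[
G_R/L\to\Gr^{\lambda+\mu}\xrightarrow{\ \pi\ }\Gr^\lambda
\]
are then fibrations in affine spaces. Hence $\pi^*$ is bijective, and $s^!$ is identified with the $K\times L$-equivariant Gysin map of $s:X\to Q$, where
\[
X=\{(v,h)\in V\times G_R\mid\varphi_\alpha(v,h)\in t^{n_\alpha}\cO\text{ for all }\alpha\in\Phi^+\}.
\]
Take $p$ as in Lemma \ref{lem:linear}. Each nonempty fiber of $p|_X$ is an affine subspace of a fiber of $p$, and $s$ is affine on it. By (b), we can change $\varphi$ by any vector in $\bigoplus_{\alpha\in\Psi}t^{n_\alpha}\cO$ without leaving the fiber of $p$, and such a change keeps us in $X$. So $s$ is surjective on each nonempty fiber of $p|_X$, and Lemma \ref{lem:thom} applies.
\end{proof}

\subsection{The basis theorem}

\begin{proposition}\label{prop:basis}
Let $N\subset\bigoplus_{m\ge0}M_m$ be an $\cA\otimes H_K$-submodule which is homogeneous for the gradings by $m$ and by $\pi_0(\Gr)$. Then $N$ is finitely generated.
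\end{proposition}

\begin{proof}
Suppose not. We choose classes $\sigma_1,\sigma_2,\dots$ inductively. Let $N_i\subsetneq N$ be generated by the images of the classes chosen before $\sigma_i$. Pick a degree $m_i$ and a component of $\Gr$ in which $N$ and $N_i$ differ. In that component, take the smallest $\lambda_i$ for which some class $\sigma_i$ on $Y_{m_i}^{\preceq\lambda_i}$ has its image in $N\setminus N_i$.

Every sequence of integers has a subsequence which is constant or strictly monotone. After passing to a subsequence of the data $(\sigma_i,N_i,\lambda_i,m_i)$, we may assume this of each of the finitely many sequences
\[
m_i,\qquad\alpha(\lambda_i),\qquad\alpha(\lambda_i)-m_i\qquad(\alpha\in\Phi^+).
\]
After discarding finitely many terms, the strictly increasing ones exceed $C$ and the strictly decreasing ones are negative. The sequences $m_i$ and $\alpha(\lambda_i)$ are nonnegative, so they do not decrease. Hence $\mu_i=\lambda_{i+1}-\lambda_i$ is dominant, $d_i=m_{i+1}-m_i$ is nonnegative, and $(\lambda_i,\mu_i,m_i,d_i)$ satisfies (a), (b) and (c). Put $r_i=r_{\mu_i,d_i}$.

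Proposition \ref{prop:lt} gives isomorphisms $\theta_i:E_{\lambda_i,m_i}\to E_{\lambda_{i+1},m_{i+1}}$. They identify all these groups with a single Noetherian $H_K$-module. So some leading term is a combination of the earlier ones:
\[
\lt\sigma_j=\sum_{i<j}c_i\,\theta_{j-1}\cdots\theta_i(\lt\sigma_i),\qquad c_i\in H_K .
\]
The class
\[
\tau=\sigma_j-\sum_{i<j}c_i\,\sigma_i*r_i*\cdots*r_{j-1}
\]
on $Y_{m_j}^{\preceq\lambda_j}$ then has zero leading term. By \eqref{eq:lt} it comes from $Y_{m_j}^{\prec\lambda_j}$. Its image lies in $N\setminus N_j$, which contradicts the minimality of $\lambda_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fg}]
For the universal family, $c\in H_K$ acts on $\cA$ as multiplication by $c\cdot1$. So Proposition \ref{prop:basis} says that all ideals of $\cA$ which are homogeneous for $\Z\times\pi_0(\Gr)$ are finitely generated. A commutative ring graded by a finitely generated abelian group is Noetherian as soon as its homogeneous ideals are finitely generated \cite{GY}. Hence $\cA$ is Noetherian.

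Now let $\gamma$ be regular semisimple and $K\subset G_\gamma(\cK)$ bounded. Then $K$ is commutative, so $H_K=H_{K^\circ}$ is a polynomial ring and $\cA\otimes H_K$ is Noetherian. The module for $K$ is the submodule of $K/K^\circ$-invariants in the module for $K^\circ$. We may therefore assume that $K$ is connected.

Replacing $\gamma$ by $t^{m_0}\gamma$, for the least $m_0\ge0$ with $\Sp_{t^{m_0}\gamma}\neq\emptyset$, only shifts the module. By Borel's fixed point theorem, $K$ then fixes a point $g\in\Sp_\gamma$. After conjugating by $g^{-1}$ we have $\gamma\in\fg(\cO)$ and $K\subset G(\cO)$, and Proposition \ref{prop:basis} applies.
\end{proof}

\section{The sheaf and an example}\label{sec:sheaf}

\subsection{Proof of Theorem \ref{thm:main}}

By Proposition \ref{prop:action} and Lemma \ref{lem:comm},
\[
M(\gamma)=\bigoplus_{m\in\Z}H_*^K(\Sp_{t^m\gamma})
\]
is a graded module over the commutative ring $\cA$. Define $\cF^K_\gamma$ to be the associated quasi-coherent sheaf on $\Proj\cA$.

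The space $Y_m$ and the map $\ev_m$ for $t\gamma$ are the space $Y_{m+1}$ and the map $\ev_{m+1}$ for $\gamma$. Hence $M(t\gamma)=M(\gamma)(1)=\cA(1)\otimes_\cA M(\gamma)$. This proves (1).

By Remark \ref{rem:neron}, $\gamma$ is regular and $K$ is bounded. By Theorem \ref{thm:fg}, the ring $S=\cA\otimes H_K$ is Noetherian and $M=M(\gamma)_{\ge0}$ is a finitely generated $S$-module. Choose homogeneous generators $f_1,\dots,f_n$ of the ideal $\cA_{>0}$. They also generate $S_{>0}$, and
\[
H^0\big(\tC,\cF^K_{t^m\gamma}\big)=\ker\Big(\prod_i(M_{f_i})_m\to\prod_{i<j}(M_{f_if_j})_m\Big).
\]
So the kernel and cokernel of the natural map $M_m\to H^0(\tC,\cF^K_{t^m\gamma})$ are the degree $m$ parts of the local cohomology modules $H^0_{S_{>0}}(M)$ and $H^1_{S_{>0}}(M)$. For a finitely generated graded module over any nonnegatively graded Noetherian ring, these vanish for $m\gg0$ by Serre's theorem \cite[Proposition 15.1.5]{BS}. This gives the isomorphism in (2).

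Finally, let $z\in\C^\times$ act by $z^j$ on the part of homological degree $j$, both in $\cA$ and in $M(\gamma)$. Since \eqref{eq:action} adds homological degrees, this makes $\cF^K_\gamma$ equivariant. The isomorphism in (2) identifies $H_j^K(\Sp_{t^m\gamma})$ with the sections of weight $j$. \qed

\begin{remark}
Since $\cA$ is even, this torus acts on $\tC$ through $z\mapsto z^2$, and the quotient is the torus $\C^\times_{\mathrm{cot}}$ of \cite{GKO}. To make $\C^\times_{\mathrm{cot}}$ itself act on the sheaf, let it act in homological degree $j$ with weight $\lfloor j/2\rfloor$. The even and odd homology give two direct summands of $\cF^K_\gamma$. Under (2), their sections of weight $i$ are $H^K_{2i}$ and $H^K_{2i+1}$ respectively.
\end{remark}

\subsection{The twist for $\mathrm{SL}_2$}

The following example justifies Remark \ref{rem:twist}. It is not used above.

\begin{example}\label{ex:sl2}
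Let $G=\mathrm{SL}_2$, $\gamma=\mathrm{diag}(1,-1)$ and $K=T$. Put $P=\C[x^{\pm1},y]$ and $I=(1-x,y)$, and let the Weyl group $W$ act by $(x,y)\mapsto(x^{-1},-y)$. By \cite[Theorems 3.8 and 8.11]{GKO} and \cite{Kiv}, $\cA_d$ is the $\mathrm{sign}^d$-isotypic part of $I^d$, and $H_*^T(\Sp_{t^m\gamma})=I^m$.

Over the open set $x\ne1$ the ideal $I$ is trivial, so $\tC\to\Spec P^W$ is an isomorphism there. At the singular point $(-1,0)$, the fiber of $\cL$ has basis $x-x^{-1},\,y$. At the same point, any quasi-coherent sheaf whose $\cA_0$-module of global sections is $I^m$ has a fiber of dimension $3$, whatever $m$ is. Tensoring with $\cL$ on the scheme doubles the dimension of this fiber. So no sheaves at all satisfy (1) and (2) of Theorem \ref{thm:main} if the twist is replaced by the tensor product on the scheme.
\end{example}

\end{document}
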